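\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\Sp}{\boldsymbol{S}}
\newcommand{\Sinf}{\boldsymbol{S}_{\infty}}
\newcommand{\Ed}{\boldsymbol{E}_{d}}
\newcommand{\EdB}{\boldsymbol{E}_{d,\boldsymbol{B}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Co}{\mathrm{Co}\,}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\title[Coorbit spaces and phase-space covers]{A short proof of the
characterization of coorbit spaces with phase-space covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35, 42C15, 42C40}
\keywords{Coorbit theory, localization operator, partition of unity,
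convolution estimate}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Romero's theorem that a coorbit
space is characterized by the phase-space multipliers attached to a
localized partition of unity. The hypotheses and the conclusion are
unchanged. Averaged cut-offs turn each sum over the cover into a Haar
integral, so that the theory of amalgam spaces is replaced by Tonelli's
theorem and dominated convergence. The argument also gives a pointwise form
of the norm equivalence.
\end{abstract}

\maketitle

\section{Introduction}

The norm of a coorbit space is read off from a transform. A distribution is
sent to a function on a locally compact group $\G$, regarded as phase-space,
and this function is measured in a space $\E$ whose norm depends only on
absolute values \cite{fg1}. The short-time Fourier transform leads in this
way to modulation spaces, and the wavelet transform to Besov and
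Triebel--Lizorkin spaces. The transforms fill a subspace $\Sp\subseteq\E$,
which is the range of a projection $P$. Multiplying by a mask $\eta$ and
projecting back gives the \emph{phase-space multiplier} $f\mapsto P(\eta f)$.

Let $\{\eta_\gamma\}_{\gamma\in\Gamma}$ be a partition of unity on $\G$, with
$\eta_\gamma$ concentrated near the point $\gamma$. The main theorem of
Romero's article \cite[Theorem 3]{ro} states that
\[
\norm{f}_{\E}\approx
\bigl\lVert(\norm{P(\eta_\gamma f)}_{\B})_{\gamma}\bigr\rVert_{\Ed},
\qquad (f\in\Sp),
\]
where $\Ed$ is a discrete version of $\E$ and the auxiliary space $\B$ is
largely arbitrary. It also states that $f$ is recovered from the pieces
$P(\eta_\gamma f)$ by a bounded linear operator. In this article we give a
simpler proof of that theorem, in its full generality (Theorem
\ref{th_main}).

The first results of this kind concern lattice translates of one mask in the
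time-frequency plane, and are due to D\"orfler, Feichtinger and Gr\"ochenig
\cite{dfg,dg}. Skrettingland recovered the lattice case from Gabor g-frames
\cite{sk1} and proved a continuous analogue \cite{sk2}. These arguments use
the translation structure of the family of masks. For irregular covers of
general groups, the only method we know of is that of \cite{ro}, which
D\"orfler and Romero carried over to more general families of operators
\cite{dr}.

We keep Romero's plan, itself modeled on the discretization method of
Feichtinger and Gr\"ochenig \cite{fg1}: cut off each piece far from its
center, add up the results, and correct the error by a Neumann series. The
simplification lies in the estimates, which make up nearly all of the
original proof. In \cite{ro} the cut-offs are characteristic functions
$\chi_{\gamma U}$. The resulting sums over $\Gamma$ are controlled by
convolution, sampling and synthesis theorems for Wiener amalgam spaces
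\cite{fg1,fg2}, by extensions of these to weak amalgam spaces, and by an
auxiliary supremum of sums, whose decay needs a separate lemma and a
two-stage choice of compact sets. We use instead the cut-offs
\[
\omega_\gamma(x)=\frac{\abs{\gamma V\cap xU}}{\abs{V}},
\]
where $\gamma V$ are the cells that define $\Ed$. Both $\omega_\gamma(x)$ and
$1-\omega_\gamma(x)$ are integrals over the cell $\gamma V$, so a sum over
$\Gamma$ with these weights is an integral over $\G$. Synthesis is then
bounded directly by the definition of the discrete norm. The error is
dominated by convolution with an explicit kernel, which tends to zero by
dominated convergence. None of the amalgam theorems is needed, and the
auxiliary function disappears.

Local maxima, local means and the comparison of sums with integrals are
standard devices, and all of them occur in \cite{fg1,ro}. Keeping track of
convolution envelopes through an inversion is also familiar; see \cite{rvv}
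for a much finer use of that idea.

The article is arranged as follows. Sections \ref{sec_prel} and
\ref{sec_model} contain the definitions and the hypotheses of \cite{ro},
together with one elementary lemma. Section \ref{sec_approx} contains the
estimates, and Section \ref{sec_main} deduces the theorem. No result from the
works above is used up to that point. Section \ref{sec_app} adds a pointwise
version and the application to coorbit spaces.

\section{Preliminaries}
\label{sec_prel}

\subsection{Notation}
Let $\G$ be a $\sigma$-compact, locally compact group with modular function
$\Delta$. Integrals are taken with respect to left Haar measure, and $\abs{X}$
is the measure of a set $X$. We write $L_xF(y)=F(x^{-1}y)$, $R_xF(y)=F(yx)$,
$F^\vee(x)=F(x^{-1})$ and
\[
F*k(x)=\int_\G F(y)k(y^{-1}x)\,dy .
\]
Inequalities between functions hold almost everywhere. We fix a symmetric,
relatively compact, open neighborhood $V$ of the identity.\footnote{Openness
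is only a convenience. Without it, \eqref{eq_key} below holds for almost every
pair $(z,u)$, by Fubini's theorem, and that is enough for all the proofs.}
A set $\Gamma\subseteq\G$ is \emph{relatively separated} if
\begin{equation}
\label{eq_rho}
\rho:=\sup_{u\in\G}\#(\Gamma\cap uV)
=\sup_{u\in\G}\sum_{\gamma\in\Gamma}\chi_{\gamma V}(u)<\infty .
\end{equation}
Such a set has finitely many points in each compact set, and so is countable.

\subsection{Function spaces}
An \emph{admissible weight} is a locally bounded function
$w:\G\to(0,\infty)$ with $w(xy)\le w(x)w(y)$ and
$w(x)=\Delta(x^{-1})w(x^{-1})$. With $\norm{k}_{L^1_w}=\int\abs{k}w$, these two
conditions give
\begin{equation}
\label{eq_w}
\norm{k*l}_{L^1_w}\le\norm{k}_{L^1_w}\norm{l}_{L^1_w},\qquad
\norm{k^\vee}_{L^1_w}=\norm{k}_{L^1_w},\qquad
w*\abs{k}\le\norm{k}_{L^1_w}\,w .
\end{equation}
(For the last one, write $w*\abs{k}(x)=\int w(xt)\abs{k^\vee(t)}\,dt$.) The
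space $L^\infty_{1/w}$ consists of the functions bounded by a multiple of $w$.

A \emph{solid BF space} is a Banach space $\E$, continuously embedded in
$L^1_{\rm loc}(\G)$, such that $F\in\E$ and $\abs{F'}\le\abs{F}$ imply
$F'\in\E$ and $\norm{F'}_{\E}\le\norm{F}_{\E}$, for measurable $F'$. It is
\emph{translation invariant} if left and right translations are bounded on it
and $L^1_\alpha*\E\subseteq\E$, $\E*L^1_\beta\subseteq\E$, with the
corresponding norm estimates. Here $\alpha(x)=\norm{L_x}_{\E\to\E}$ and
$\beta(x)=\Delta(x^{-1})\norm{R_{x^{-1}}}_{\E\to\E}$. An admissible weight $w$
is \emph{admissible for $\E$} if
\[
w\ge C_{\E,w}\max\{\alpha,\ \alpha^\vee,\ \beta,\ \beta^\vee/\Delta\}
\]
for some $C_{\E,w}>0$. Then $\inf w>0$, because $\alpha\alpha^\vee\ge1$.
Moreover, since $w\ge C_{\E,w}\beta$,
\begin{equation}
\label{eq_module}
\norm{F*k}_{\E}\le c_{\E}\norm{F}_{\E}\norm{k}_{L^1_w},
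\end{equation}
where $c_{\E}$ depends only on $C_{\E,w}$.

Let $\Gamma$ be relatively separated. The space $\Ed$ consists of the scalar
sequences $c$ for which
$\norm{c}_{\Ed}:=\norm{\sum_\gamma\abs{c_\gamma}\chi_{\gamma V}}_{\E}$ is
finite. For a family $F=(F_\gamma)_{\gamma\in\Gamma}$ in a Banach space $\B$ we
put
\[
N(F):=\sum_{\gamma\in\Gamma}\norm{F_\gamma}_{\B}\,\chi_{\gamma V}.
\]
The space $\EdB$ consists of the families with $N(F)\in\E$, and
$\norm{F}_{\EdB}:=\norm{N(F)}_{\E}$.

\subsection{Local maxima and local means}
For a measurable function $F$, set
\[
F^\#(z)=\esssup_{v\in V}\abs{F(zv)},\qquad
F_\#(z)=\esssup_{v\in V}\abs{F(vz)},\qquad
F^\flat(z)=\frac1{\abs{V}}\int_{zV}\abs{F}.
\]
We have $\abs{F}\le F^\#$. If $F$ is locally integrable, then
$F^\flat=\abs{V}^{-1}\abs{F}*\chi_V$ is continuous. Amalgam spaces enter only as
names for the following conditions:
\begin{align*}
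W(L^\infty,L^1_w)&=\{F: F^\#\in L^1_w\},&
W(L^1,L^\infty_{1/w})&=\{F: F^\flat\in L^\infty_{1/w}\},\\
W_R(L^\infty,L^1_w)&=\{F: F_\#\in L^1_w\},&
W_R^{\rm weak}(L^\infty,L^1_w)&=\{F: (F^\flat)_\#\in L^1_w\}.
\end{align*}

\section{The model for phase-space and its covers}
\label{sec_model}

The following assumptions are those of \cite{ro}, with the same labels. They
are in force from now on.
\begin{itemize}
\item[(A1)] $\E$ is a solid, translation invariant BF space, $w$ is admissible
for $\E$, and $\Sp$ is a closed complemented subspace of $\E$, called the
atomic space.
\item[(A2)] $P:W(L^1,L^\infty_{1/w})\to L^\infty_{1/w}$ is bounded and linear,
$P(\E)=\Sp$, and $P$ is the identity on $\Sp$. There is a nonnegative
$H\in W(L^\infty,L^1_w)\cap W_R(L^\infty,L^1_w)$ such that
\begin{equation}
\label{eq_P}
\abs{PF}\le\abs{F}*H,\qquad (F\in W(L^1,L^\infty_{1/w})).
\end{equation}
\item[(B1)]
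\begin{itemize}
\item $\Gamma\subseteq\G$ is relatively separated.
\item The functions $\eta_\gamma$, $\gamma\in\Gamma$, satisfy
$\sum_\gamma\eta_\gamma\equiv1$ and $\sum_\gamma\abs{\eta_\gamma}\in L^\infty$.
\item $\abs{\eta_\gamma}\le L_\gamma g$ for all $\gamma$, where
$g\in W_R^{\rm weak}(L^\infty,L^1_w)$.
\item $\B$ is a solid, translation invariant BF space on which left
translations are isometries, and $W(L^\infty,L^1_w)\hookrightarrow\B$.
\end{itemize}
\end{itemize}
In particular $H\in\B$ and $L^1*\B\subseteq\B$, with a norm estimate. We write
\[
\Sinf:=\{f\in L^\infty_{1/w}: Pf=f\},\qquad
\varphi:=\bigl((g^\flat)_\#\bigr)^\vee .
\]
By (A2), $\Sp=\E\cap\Sinf$. By (B1) and \eqref{eq_w},
$\varphi\in L^1_w\subseteq L^1$.

The constants implicit in $\lesssim$ may depend on $\G,V,w,H,g,\rho$ and $\B$.
They never depend on $\E$.

\begin{lemma}
\label{lem}
The following statements hold.
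\begin{itemize}
\item[(a)] For measurable $F$, $\int F^\flat=\int\abs{F}$ and
$\abs{F}*H\le F^\flat*H_\#$.
\item[(b)] $P$ is defined on $\B$, and $\norm{Pb}_\infty\lesssim\norm{b}_{\B}$.
\item[(c)] For $f\in\Sinf$, $f^\#\le\abs{f}*H^\#$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $y\in zV$ if and only if $z\in yV$, the identity is Tonelli's
theorem. For the inequality, apply the identity to
$y\mapsto F(y)H(y^{-1}x)$, and note that $H(y^{-1}x)\le H_\#(z^{-1}x)$ for almost
every $y\in zV$.

(b) As $\B$ embeds in $L^1_{\rm loc}$, we have
$b^\flat(z)\lesssim\norm{L_{z^{-1}}b}_{\B}=\norm{b}_{\B}$. Since $\inf w>0$, $b$
lies in the domain of $P$. By \eqref{eq_P}, (a) and \eqref{eq_w},
$\abs{Pb}\lesssim\norm{b}_{\B}\,(w^0*H_\#)
=\norm{b}_{\B}\int(H_\#)^\vee\lesssim\norm{b}_{\B}$, where $w^0$ denotes the
constant function $1$.

(c) Take the essential supremum over $v\in V$ in
$\abs{f(xv)}\le\int\abs{f(y)}H(y^{-1}xv)\,dy$.
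\end{proof}

\section{Approximate reconstruction from the localized pieces}
\label{sec_approx}

\subsection{Analysis}
For $f\in\Sinf$, define the localized pieces and the \emph{analysis operator}
by
\[
f_\gamma:=P(\eta_\gamma f),\qquad Cf:=(f_\gamma)_{\gamma\in\Gamma}.
\]
If $\Gamma_0\subseteq\Gamma$ is finite, then \eqref{eq_P} gives
$\abs{f-\sum_{\Gamma_0}f_\gamma}\le
\bigl(\abs{f}\sum_{\Gamma\setminus\Gamma_0}\abs{\eta_\gamma}\bigr)*H$. The sum
$\sum_\gamma\abs{\eta_\gamma}$ is bounded, and $\abs{f}*H$ is finite by
\eqref{eq_w}. Dominated convergence therefore shows that, pointwise and
unconditionally,
\begin{equation}
\label{eq_sum}
f=\sum_{\gamma\in\Gamma}f_\gamma .
\end{equation}

We now bound each piece in terms of an arbitrary point $u$ of its cell
$\gamma V$. The freedom to move $u$ is what will let us integrate instead of
summing.

\begin{prop}
\label{prop_analysis}
Let $f\in\Sinf$. Then every $f_\gamma$ belongs to $\B$, and
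\begin{align}
\label{eq_upper}
N(Cf)&\lesssim f^\#*\varphi,\\
\label{eq_piece}
\abs{f_\gamma(x)}&\le\int_\G f^\#(z)\,\varphi(z^{-1}u)\,H_\#(z^{-1}x)\,dz,
\qquad (u\in\gamma V).
\end{align}
\end{prop}

\begin{proof}
Let $u=\gamma v$ with $v\in V$, so that $\gamma^{-1}z=vu^{-1}z$. Since $g^\flat$
is continuous and $V$ is open,
$g^\flat(\gamma^{-1}z)\le(g^\flat)_\#(u^{-1}z)=\varphi(z^{-1}u)$. Hence
\begin{equation}
\label{eq_key}
(\eta_\gamma f)^\flat(z)\le f^\#(z)\,g^\flat(\gamma^{-1}z)
\le f^\#(z)\,\varphi(z^{-1}u).
\end{equation}
By Lemma \ref{lem}(a), convolving \eqref{eq_key} with $H_\#$ gives
\eqref{eq_piece}, while integrating it gives
$\norm{\eta_\gamma f}_{L^1}\le f^\#*\varphi(u)$. The last quantity is finite,
because $f^\#\in L^\infty_{1/w}$. Now
$\abs{f_\gamma}\le\abs{\eta_\gamma f}*H\in L^1*\B$, so $f_\gamma\in\B$ and
\[
\norm{f_\gamma}_{\B}\lesssim\norm{\eta_\gamma f}_{L^1}\norm{H}_{\B}
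\lesssim f^\#*\varphi(u).
\]
Each $u$ lies in at most $\rho$ cells, and \eqref{eq_upper} follows.
\end{proof}

\subsection{Synthesis}
For a symmetric compact set $U\subseteq\G$ and a family $F\in\B^\Gamma$, define
the \emph{synthesis operator} by the locally finite sum
\[
Q_UF:=\sum_{\gamma\in\Gamma}\omega_\gamma\,PF_\gamma,\qquad
\omega_\gamma(x):=\frac1{\abs{V}}\int_{xU}\chi_{\gamma V}(u)\,du .
\]
By Lemma \ref{lem}(b),
\begin{equation}
\label{eq_synthesis}
\abs{Q_UF(x)}\lesssim\int_{xU}\sum_\gamma\norm{F_\gamma}_{\B}\,
\chi_{\gamma V}(u)\,du=N(F)*\chi_U(x).
\end{equation}

\subsection{The reconstruction error}
Consider the kernel
\[
k_U(t):=\frac{\rho}{\abs{V}}\,H_\#(t)\int_{\G\setminus tU}\varphi(s)\,ds .
\]

\begin{prop}
\label{prop_error}
Let $f\in\Sinf$. Then
\begin{equation}
\label{eq_error}
\Bigl\lvert f-\sum_{\gamma}\omega_\gamma f_\gamma\Bigr\rvert\le f^\#*k_U .
\end{equation}
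Moreover, $\norm{k_U}_{L^1_w}\to0$ along any sequence of sets $U$ that
increases to $\G$.
\end{prop}

\begin{rem}
\label{rem_PP}
If $f\in\Sp$, then $\eta_\gamma f\in\E$, so $f_\gamma\in\Sp$ and
$Pf_\gamma=f_\gamma$. The sum in \eqref{eq_error} is then $Q_UCf$.
\end{rem}

\begin{proof}
We have
$1-\omega_\gamma(x)=\abs{V}^{-1}\int_{\G\setminus xU}\chi_{\gamma V}(u)\,du$.
Using in turn \eqref{eq_sum}, then \eqref{eq_piece} together with
\eqref{eq_rho}, and finally the substitution $u=zs$, we get
\begin{align*}
\Bigl\lvert f(x)-\sum_\gamma\omega_\gamma(x)f_\gamma(x)\Bigr\rvert
&\le\frac1{\abs{V}}\int_{\G\setminus xU}
\sum_\gamma\chi_{\gamma V}(u)\abs{f_\gamma(x)}\,du\\
&\le\frac\rho{\abs{V}}\int_\G f^\#(z)H_\#(z^{-1}x)
\int_{\G\setminus xU}\varphi(z^{-1}u)\,du\,dz\\
&=\int_\G f^\#(z)\,k_U(z^{-1}x)\,dz .
\end{align*}
As $U$ increases to $\G$, so does $tU$, for every $t$. Thus $k_U\to0$ almost
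everywhere. Since $k_U\lesssim H_\#\in L^1_w$, dominated convergence completes
the proof.
\end{proof}

\section{Characterization of the atomic space}
\label{sec_main}

We can now prove \cite[Theorem 3]{ro}.

\begin{theorem}
\label{th_main}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(B1)}. Then $C:\Sp\to\EdB$ is bounded and
has a bounded linear left inverse $D:\EdB\to\Sp$. In particular,
\[
\norm{f}_{\E}\approx
\bigl\lVert(\norm{P(\eta_\gamma f)}_{\B})_{\gamma}\bigr\rVert_{\Ed},
\qquad (f\in\Sp),
\]
and $CD$ projects $\EdB$ onto $C(\Sp)$. The constants are uniform over all
spaces $\E$ with the same $w$ and $C_{\E,w}$.
\end{theorem}

\begin{proof}
By \eqref{eq_upper} and Lemma \ref{lem}(c),
$N(Cf)\lesssim\abs{f}*H^\#*\varphi$. By \eqref{eq_P} and \eqref{eq_synthesis},
$\abs{PQ_UF}\lesssim N(F)*\chi_U*H$. Hence \eqref{eq_module} shows that
$C:\Sp\to\EdB$ and $PQ_U:\EdB\to\Sp$ are bounded.

By Proposition \ref{prop_error} and \eqref{eq_w}, we can fix $U$, independently
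of $\E$, so that
\[
K:=H^\#*k_U*H\quad\text{satisfies}\quad\norm{K}_{L^1_w}\le\tfrac12 .
\]
Let $T:=I-PQ_UC$, an operator on $\Sp$. For $f\in\Sp$, Remark \ref{rem_PP},
\eqref{eq_error} and Lemma \ref{lem}(c) give
\[
\abs{Tf}=\abs{P(f-Q_UCf)}\le f^\#*k_U*H\le\abs{f}*K .
\]
Therefore $\abs{T^nf}\le\abs{f}*K^{*n}$ and $\norm{T^n}\le c_{\E}2^{-n}$ for
$n\ge1$. The operator $D:=\sum_{n\ge0}T^nPQ_U$ is thus bounded, and
$DC=\sum_{n\ge0}T^n(I-T)=I$. The space $\E$ has entered the bounds only
through $c_{\E}$.
\end{proof}

\begin{rem}
Some use of the tail of $g$, as in the choice of $U$, is unavoidable. Take
$\G=\Gamma=\mathbb{Z}$, $V=\{0\}$, $w=1$, $\E=\Sp=\B=\ell^\infty$, $P=I$,
$H=\chi_{\{0\}}$ and $\eta_\gamma=L_\gamma g$, where
$g=n^{-1}\chi_{\{1,\dots,n\}}$. Then $\rho$ and the amalgam norms of $H$ and
$g$ all equal $1$, but $\norm{Cf}_{\EdB}=\norm{f}_{\E}/n$. So the lower bound
does not depend on these numbers alone. The remark that follows
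\cite[Theorem 1]{ro} should be read with this qualification.
\end{rem}

\begin{rem}
Let $m\in L^\infty$ and replace $\eta_\gamma$ by $m\eta_\gamma$ in the definition
of $C$. Then \eqref{eq_sum} holds with $P(mf)$ on the left, and the same
estimates show that $PQ_UC$ tends to the multiplier $f\mapsto P(mf)$ in
operator norm on $\Sp$. Hence $C$ is left-invertible whenever this multiplier
is invertible. That invertibility is a separate question, which
\cite[Section 8]{ro} treats under further hypotheses and which we do not
revisit.
\end{rem}

\section{Applications}
\label{sec_app}

\subsection{A pointwise characterization}
The estimates of Section \ref{sec_approx} do not involve $\E$. They therefore
yield a statement that contains the norm equivalence for all $\E$ at once.

\begin{theorem}
\label{th_pointwise}
There is a nonnegative $\kappa\in L^1_w$, independent of $\E$, with the
following property. If $f\in\Sinf$ and $Pf_\gamma=f_\gamma$ for all $\gamma$,
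then
\[
N(Cf)\le\abs{f}*\kappa\qquad\text{and}\qquad\abs{f}\le N(Cf)*\kappa .
\]
In particular, such an $f$ belongs to $\Sp$ if and only if $Cf\in\EdB$.
\end{theorem}

\begin{rem}
The condition $Pf_\gamma=f_\gamma$ is automatic if $f\in\Sp$, and for every
$f\in\Sinf$ if $P$ is idempotent on $L^\infty_{1/w}$.
\end{rem}

\begin{proof}
As before, $N(Cf)\lesssim\abs{f}*H^\#*\varphi$. Take $U$ and $K$ from the proof
of Theorem \ref{th_main}. The sum in \eqref{eq_error} equals $Q_UCf$, so
\eqref{eq_synthesis}, \eqref{eq_error} and Lemma \ref{lem}(c) give
\[
\abs{f}\le\abs{f}*H\le N(Cf)*l+\abs{f}*K,
\]
where $l$ is a constant multiple of $\chi_U*H$. After $n$ iterations, the
remainder is $\abs{f}*K^{*n}\le2^{-n}\norm{f/w}_\infty w$, by \eqref{eq_w}.
Letting $n\to\infty$, we obtain $\abs{f}\le N(Cf)*\sum_{n\ge0}l*K^{*n}$. Take
for $\kappa$ the sum of this kernel and a large multiple of $H^\#*\varphi$. The
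last assertion follows from \eqref{eq_module} and $\Sp=\E\cap\Sinf$.
\end{proof}

\subsection{Coorbit spaces}
Let $\pi$ be a strongly continuous unitary representation of $\G$ on a Hilbert
space $\HH$, and write $V_hf(x)=\langle f,\pi(x)h\rangle$. Suppose that $h$ is
cyclic, that $V_hh\in W_R(L^\infty,L^1_w)$, and that $V_hf=V_hf*V_hh$ for all
$f\in\HH$. Let $\mathcal{R}$ be the anti-dual of
$\{f\in\HH: V_hf\in L^1_w\}$. We use the basic correspondence of coorbit theory
\cite[Section 4]{fg1}: $V_h$ extends to a bijection from $\mathcal{R}$ onto
$\{F\in L^\infty_{1/w}: F=F*V_hh\}$. By definition,
$\Co\E=\{f\in\mathcal{R}: V_hf\in\E\}$, with the norm $\norm{V_hf}_{\E}$.

Put $PF=F*V_hh$, $H=\abs{V_hh}$ and $\Sp=V_h(\Co\E)$. Since $H=H^\vee$, the
function $H$ lies in both amalgam spaces of (A2). The operator $P$ is
idempotent because $V_hh*V_hh=V_hh$, and the required bounds follow from Lemma
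\ref{lem}(a), \eqref{eq_w} and \eqref{eq_module}. So (A1) and (A2) hold, and
$\Sinf=V_h(\mathcal{R})$. The localization operator $M_\gamma$ on $\mathcal{R}$
is determined by $V_hM_\gamma f=P(\eta_\gamma V_hf)$. Applying Theorems
\ref{th_main} and \ref{th_pointwise} to $V_hf$ gives \cite[Theorem 5]{ro}. Its
membership criterion now needs no approximation argument.

\begin{theorem}
Assume {\rm(B1)}. An element $f\in\mathcal{R}$ belongs to $\Co\E$ if and only if
$(\norm{M_\gamma f}_{\Co\B})_\gamma\in\Ed$. In that case
\[
\norm{f}_{\Co\E}\approx
\bigl\lVert(\norm{M_\gamma f}_{\Co\B})_\gamma\bigr\rVert_{\Ed},
\]
uniformly over all spaces $\E$ with the same $w$ and $C_{\E,w}$.
\end{theorem}

\end{document}
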